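\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newtheorem*{propa}{2.2. Proposition}
\newtheorem*{propb}{2.3. Proposition}
\newtheorem*{propc}{3.2. Proposition}
\newtheorem*{propd}{3.3. Proposition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title{Degrees of Maps to Locally Homogeneous Manifolds\\ and Complexity of Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Why can a closed manifold be wrapped only a bounded number of times around a closed locally symmetric space of noncompact type? Reznikov \cite{R} gave an answer while studying the following two problems.

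\medskip\noindent\emph{Problem A} (Gromov). Find the closed oriented manifolds $M$ such that, for every closed oriented $Q$ of the same dimension, the maps $Q\to M$ have bounded degree.

\medskip\noindent\emph{Problem B} (Lyndon). Find what the deficiency of an infinite group says about the group.

\medskip
We give a short proof of his main theorem, the one on Problem A, and separate short proofs of his other two theorems. We keep his numbering. The first theorem concerns Problem B.

\begin{thmone}
In a finitely presented group of deficiency at least $2$, subgroups of different finite index are not isomorphic.
\end{thmone}

For the main theorem, let $G$ be a real semisimple Lie group with finitely many components, $K$ a maximal compact subgroup, and $\Gamma$ a torsion-free uniform lattice. The centre of $G$ may be infinite, as it is for $\widetilde{SL_2(\R)}$.

\begin{thmtwo}
Let $M=\Gamma\backslash G/K$ be oriented, and let $Q$ be a closed oriented smooth manifold of the same dimension. Then the degrees of the maps $Q\to M$ form a finite set. In particular, the degree of a map $M\to M$ is $0$, $1$ or $-1$.
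\end{thmtwo}

Two approaches are known. For finite centre one can use the barycentre estimates of Connell--Farb \cite{CF} and the positivity of simplicial volume, due to Lafont--Schmidt \cite{LS} and Bucher \cite{Bu}. The other approach goes back to Brooks--Goldman \cite{BG1,BG2}. Its difficulty lies in showing that the volume of a representation is constant under deformations. In \cite{R} this is quoted from Cheeger--Simons theory \cite{CS}. In \cite{R2} it is derived from Fuks' variation of characteristic classes and the vanishing of $H^*(\mathfrak g;\mathfrak g^*)$; see the account in \cite{PP}. Besson--Courtois--Gallot \cite{BCG} use the Schl\"afli formula for hyperbolic space. Tholozan \cite{T} uses Chern--Simons forms and the Cartan--Borel description of the cohomology of symmetric spaces. Derbez--Liu--Sun--Wang \cite{DLSW} give a full treatment that includes infinite centre.

We keep the outline of the second approach and replace the rigidity theory by the identity
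\[
\iota_a\omega=d\sum_i\iota_{[e^i,a]}\,\iota_{e_i}\omega .
\]
Here $\omega$ is the volume form of $G/K$, $a\in\mathfrak g$, and $e_i,e^i$ are bases of $\mathfrak g$ dual under the Killing form. The identity lets us write down one closed form over a whole path of representations, and Stokes' theorem finishes the argument. We need no cohomology of groups or Lie algebras, no characteristic classes and no estimates. Beyond basic differential topology and Lie theory, we use only the Cartan decomposition and the cell decomposition of a real algebraic set.

The third theorem is about the least number $c(N)$ of tetrahedra in a triangulation of a closed three-manifold $N$. A plumbing of Seifert fibrations will be called a graph manifold. Graph manifolds are closed, connected and orientable, and their coverings are connected.

\begin{thmthree}
Let $M$ be a graph manifold that is an integral homology sphere or, more generally, that carries none of the geometries $S^2\times\R$, $\mathbb E^3$, $\mathbb H^2\times\R$, $\mathrm{Nil}$, $\mathrm{Sol}$. Then there is $\kappa>0$ such that $c(N)\ge\kappa\log d$ for every $d$-fold covering $N$ of $M$.
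\end{thmthree}

The bound in \cite{R} is $(\log d)^{1-\e}$. It is obtained from straight simplices, a Hopf invariant and a representation of nonzero Seifert volume; for the existence of such representations on finite coverings see \cite{DW}. Our proof uses only first homology. The five geometries have to be excluded, as explained in 4.2.

\section*{1. Deficiency and index}

Instead of constructing a multiplicative invariant as in \cite{R}, we use the familiar device of iterating an isomorphism between subgroups of finite index.

\begin{proof}[Proof of Theorem 1]
Let $\Pi$ have a presentation with $r$ generators and at most $r-2$ relators. A subgroup $A$ of index $k$ corresponds to a covering of the presentation complex with $kr$ edges and Euler characteristic at most $-k$. Hence $k<b_1(A)\le kr$. So for any isomorphism $\varphi:A\to B$ between subgroups of finite index, the ratio $q=(\Pi:B)/(\Pi:A)$ is less than $r$.

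The map $\varphi$ multiplies by $q$ the index in $\Pi$ of every finite index subgroup of $A$. Thus $\varphi^2:\varphi^{-1}(A\cap B)\to\varphi(A\cap B)$ has ratio $q^2$. Repeating this gives $q^{2^j}<r$ for all $j$. So $q\le1$, and $q=1$ by symmetry.
\end{proof}

\section*{2. Representations and degrees}

\noindent\textbf{2.1.} We may assume that $G$ and $Q$ are connected. Indeed, the intersection of $\Gamma$ with the identity component defines a $k$-fold covering $M_0\to M$. A map $Q\to M$ pulls back to a map $Q'\to M_0$ of the same degree, where $Q'$ is one of the finitely many $k$-fold coverings of $Q$. Degrees add over the components of $Q'$.

Let $Z$ be the centre of $G$. By the Cartan decomposition \cite[Ch.~VI, \S\S1--2]{H}, $K$ lies in a closed connected subgroup $K'\supset Z$, with compact Lie algebra, such that $G/K'$ is diffeomorphic to a Euclidean space. Such a group is a direct product $K'=K\times L$ with $L$ a vector group. In particular $X=G/K$ is contractible. Put $n=\dim X$, and let $H=G\times L$ act on $X$ by
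\[
(g,l)\cdot xK=gxl^{-1}K .
\]
If $Z$ is finite, then $L$ is trivial and $H=G$. We write $\iota_a$ for contraction with the vector field generated by a Lie algebra element $a$.

\begin{propa}
There are an $H$-invariant volume form $\omega$ on $X$ and a linear map $\beta:\mathfrak h\to\Omega^{n-2}(X)$ such that
\begin{equation}\label{beta}
d\beta(a)=\iota_a\omega,\qquad h^*\beta(a)=\beta(\Ad(h^{-1})a)\qquad(a\in\mathfrak h,\ h\in H).
\end{equation}
\end{propa}

\begin{proof}
First let any semisimple group $S$ act on a manifold and preserve a closed form $\omega$. By Cartan's formula each $\iota_b\omega$ is closed. Passing to the vector fields of a left action reverses brackets, so
\[
\iota_{[a,b]}\omega=-\mathcal L_a\iota_b\omega=d\,\iota_b\iota_a\omega .
\]
Let $e_i,e^i$ be bases of the Lie algebra of $S$, dual under the Killing form $B$. Then $a=\sum[e_i,[e^i,a]]$ for every $a$, since pairing the right side with $b$ gives $\sum B(e^i,[a,[b,e_i]])=B(a,b)$. Hence
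\[
\beta(a)=\sum_i\iota_{[e^i,a]}\,\iota_{e_i}\omega
\]
satisfies $d\beta(a)=\iota_a\omega$. It is $S$-equivariant because $\omega$ and $\sum e_i\otimes e^i$ are $S$-invariant. If $L$ is trivial, take $S=G$ acting on $X$ with an invariant volume form.

In general, take $S=G\times G$ acting on $G$ by $(g,g')x=gxg'^{-1}$, with a bi-invariant volume form. Integrate this form and the forms $\beta(a)$, $a\in\mathfrak h$, over the compact fibres of the $H$-equivariant projection $G\to X$. Fibre integration commutes with $d$, with the action of $H$, and with $\iota_a$ for $a\in\mathfrak h$. So it preserves \eqref{beta}.
\end{proof}

Let $\pi=\pi_1(Q)$ act on the universal covering $\widetilde Q$. If $u:\widetilde Q\to X$ is smooth and equivariant for a homomorphism $\pi\to H$, then $u^*\omega$ descends to $Q$.

\begin{propb}
Let $\rho_t:\pi\to H$, $0\le t\le1$, be homomorphisms depending smoothly on $t$. Let $u_0,u_1:\widetilde Q\to X$ be smooth maps, equivariant for $\rho_0$ and $\rho_1$ respectively. Then $\int_Qu_0^*\omega=\int_Qu_1^*\omega$.
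\end{propb}

\begin{proof}
Let $\pi$ act on $Y=\widetilde Q\times[0,1]\times X$ by $\gamma(q,t,x)=(\gamma q,t,\rho_t(\gamma)x)$, and regard forms on $X$ as forms on $Y$. Put
\[
a_\gamma(t)=\rho_t(\gamma)^{-1}\dot\rho_t(\gamma)\in\mathfrak h,\qquad b_\gamma=-dt\wedge\beta(a_\gamma).
\]
The chain rule gives $\gamma^*\omega=\omega+dt\wedge\iota_{a_\gamma}\omega$. The product rule gives $a_{\gamma\delta}=\Ad(\rho_t(\delta)^{-1})a_\gamma+a_\delta$. By \eqref{beta}, these imply
\[
\gamma^*\omega=\omega+db_\gamma,\qquad \delta^*b_\gamma=b_{\gamma\delta}-b_\delta .
\]
Choose a smooth compactly supported function $\psi$ on $\widetilde Q$ with $\sum_\gamma\gamma^*\psi=1$, and let $b$ be the locally finite sum $\sum_\gamma(\gamma^*\psi)\,b_\gamma$. Then
\[
\delta^*b=\sum_\gamma\big((\gamma\delta)^*\psi\big)(b_{\gamma\delta}-b_\delta)=b-b_\delta .
\]
So the closed form $\Phi=\omega+db$ is $\pi$-invariant and descends to $Y/\pi$. It agrees with $\omega$ on each slice $t=\mathrm{const}$, because $b$ is a multiple of $dt$.

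The maps $u_0,u_1$ define a section of the bundle $Y/\pi\to Q\times[0,1]$ over the boundary. The fibre $X$ is contractible, so this extends to a smooth section $s$. By Stokes' theorem,
\[
\int_Qu_1^*\omega-\int_Qu_0^*\omega=\pm\int_{Q\times[0,1]}s^*d\Phi=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
Every map $Q\to M$ is homotopic to a smooth one. A smooth map $f$ lifts to a map $u_f:\widetilde Q\to X$, equivariant for a homomorphism $\rho_f:\pi\to\Gamma\subset G$, and
\begin{equation}\label{deg}
\int_Qu_f^*\omega=\deg f\cdot\int_M\omega,\qquad\text{where }\int_M\omega\ne0 .
\end{equation}
Since $\pi$ is finitely presented, $\Hom(\pi,\Aut\mathfrak g)$ is a real algebraic set. Every real algebraic set is a finite union of smooth submanifolds diffeomorphic to open cubes \cite[Proposition 2.9.10]{BCR}. It suffices to show that $\deg f=\deg f'$ whenever $\Ad\rho_f$ and $\Ad\rho_{f'}$ lie in the same cube.

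Join them by a smooth path in the cube. The map $\Ad$ is a covering of the identity component of $\Aut\mathfrak g$, with kernel $Z$. By unique path lifting, the path lifts to a smooth path of homomorphisms $\sigma_t:\pi\to G$ with $\sigma_0=\rho_f$. Its endpoint is $\sigma_1=\rho_{f'}\chi$ for some homomorphism $\chi:\pi\to Z\subset K\times L$. Let $\lambda:\pi\to L$ be the second component of $\chi$. As $L$ is a vector group, we can define homomorphisms
\[
\rho_t=(\sigma_t,\lambda^t):\pi\to H .
\]
Then $\rho_0$ acts on $X$ as $\rho_f$ does. Since $\chi(\gamma)$ is central,
\[
\rho_1(\gamma)\cdot xK=\rho_{f'}(\gamma)\,x\,\chi(\gamma)\lambda(\gamma)^{-1}K=\rho_{f'}(\gamma)\,xK .
\]
So Proposition 2.3 applies to $u_f$ and $u_{f'}$, and \eqref{deg} gives $\deg f=\deg f'$.

Finally, the iterates of a map $f:M\to M$ have degrees $(\deg f)^j$. These form a finite set only if $|\deg f|\le1$.
\end{proof}

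\section*{3. Torsion and complexity}

\noindent\textbf{3.1.} We first consider graph manifolds $M$ of two special kinds.
\begin{itemize}
\item[(a)] $M$ is a circle bundle with Euler number $e\ne0$ over a closed orientable surface of genus at least $2$.
\item[(b)] $M$ is cut by a nonempty family of tori into pieces $B\times S^1$, with each $B$ orientable of genus at least $2$, and the fibres on the two sides of each torus are not parallel.
\end{itemize}
In case (b), each cutting torus $T$ projects to two boundary circles $C,C'$ of the bases. Let $p_T$ be the absolute value of the degree of $T\to C\times C'$. This is the intersection number of the two fibres, so $p_T\ge1$.

Let $N\to M$ be a $d$-fold covering, and triangulate $N$ with $t=c(N)$ tetrahedra. There are $2t$ triangles. The dual graph carries the fundamental group, so
\begin{equation}\label{rank}
b_1(N)\le\operatorname{rank}\pi_1(N)\le t+1 .
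\end{equation}
The manifold $N$ is of the same kind as $M$. Each of its bases $B_v$ (there is only one in case (a)) covers a base of $M$, with degree $m_v$, say. Capping off boundary circles and applying the Riemann--Hurwitz formula shows that $B_v$ has genus $g_v\ge m_v+1$. Choose $g_v$ disjoint curves with connected complement in each $B_v$. The tori above all these curves have connected complement in $N$, so $\sum g_v\le b_1(N)$. Hence
\begin{equation}\label{base}
\sum_v m_v\le t .
\end{equation}

\begin{propc}
In case (b), $\prod p_T\le3^t$, the product being taken over the cutting tori of $N$.
\end{propc}

\begin{proof}
Give each base its standard presentation
\[
\pi_1(B_v)=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_s\mid [a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_s\rangle .
\]
Let $\e:\pi_1(N)\to\{\pm1\}$ be the parity of intersection with the union of the tori $a_1\times S^1$, one in each piece. It is $-1$ on each $b_1$, and trivial on the other generators, the fibres and the cutting tori. All homology below has coefficients in $\Z$ twisted by $\e$.

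The order of the torsion subgroup of $H_1(N)$ divides every nonzero minor of largest size of the simplicial boundary matrix $\partial_2$. This matrix has $2t$ columns, each of length $\sqrt3$. By Hadamard's inequality the order is at most $3^t$. We show that it is at least $\prod p_T$.

The group $H_1(B_v)$ is generated by the generators other than $b_1$, with the single relation $2a_1+c_1+\dots+c_s=0$. So the boundary circles $c_j$ are linearly independent in it. Consider
\[
\bigoplus_TH_1(T)\xrightarrow{\ i\ }\bigoplus_vH_1(B_v\times S^1)\xrightarrow{\ \mathrm{pr}\ }\bigoplus_vH_1(B_v),
\]
where $i$ is the Mayer--Vietoris map. The composite sends $H_1(T)$ onto a subgroup of index $p_T$ in $H_1(C)\oplus H_1(C')$. Each boundary circle belongs to exactly one $T$, so $\coker(\mathrm{pr}\circ i)$ has a subgroup of order $\prod p_T$. By the K\"unneth formula, $\mathrm{pr}$ is onto with finite kernel $\bigoplus H_0(B_v)=\bigoplus\Z/2$. Hence $\coker i$ has a finite subgroup of at least that order, and $\coker i$ embeds in $H_1(N)$.
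\end{proof}

\begin{propd}
In case (a), $d\le|e|\,t^2$. In case (b), $d\le t^23^t$.
\end{propd}

\begin{proof}
(a) Write $d=km$, with $k$ the degree on the fibre and $m$ the degree on the base. The Euler number $em/k$ of $N$ is a nonzero integer. So $k\le|e|m$, and $m\le t$ by \eqref{base}.

(b) Fix a cutting torus $T_0$ of $M$, with circles $C_0,C_0'$. Let a torus $T$ of $N$ cover it with degree $d_T$, and let the circles $C,C'$ of $T$ cover $C_0,C_0'$ with degrees $m_T,m_T'$. Computing the degree of $T\to C_0\times C_0'$ in two ways gives $d_T\,p_{T_0}=p_T\,m_Tm_T'$. Sum over all $T$ above $T_0$. Both $\sum m_T$ and $\sum m_T'$ are at most $\sum m_v$, so Proposition 3.2 and \eqref{base} give
\[
d=\sum d_T\le3^t\Big(\sum m_T\Big)\Big(\sum m_T'\Big)\le3^tt^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3]
We use the standard facts on geometric manifolds in \cite{S}. An integral homology sphere carries none of the five geometries. Four of them force an infinite solvable fundamental group, and $\mathbb H^2\times\R$ forces a Seifert fibration with Euler number zero; either is incompatible with $H_1=0$. If $\pi_1(M)$ is finite, there is nothing to prove.

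Suppose $M$ is prime with infinite fundamental group. If it is geometric, its geometry is $\widetilde{SL_2(\R)}$ and it has a finite covering $M_0$ of kind (a). If not, it has a finite covering $M_0$ of kind (b), by \cite[Lemma 2.1]{KL}. Let $d_0$ be the degree of $M_0\to M$. The subgroup $\pi_1(N)\cap\pi_1(M_0)$ defines a manifold $N_0$ that covers $N$ with degree at most $d_0$ and $M_0$ with degree at least $d/d_0$. By Proposition 3.3 there is a constant $\mu$, depending only on $M_0$, with
\[
\log(d/d_0)\le\mu\,c(N_0)\le\mu\,d_0\,c(N).
\]
Since $c(N)\ge1$, the claim follows.

Suppose $M$ is not prime. As $\R P^3\#\R P^3$ has geometry $S^2\times\R$, we have $\pi_1(M)=\Pi_1*\Pi_2$ with $|\Pi_1|\ge3$ and $|\Pi_2|\ge2$. By Kurosh's theorem, $\pi_1(N)$ is the fundamental group of a bipartite graph of groups with $d$ edges and trivial edge groups. A vertex of type $j$ with trivial group has valence $|\Pi_j|$, so at most $d/3+d/2$ vertices have trivial group. By Grushko's theorem the rank of $\pi_1(N)$ is at least $d+1-5d/6$. Inequality \eqref{rank} holds for every closed three-manifold, so $c(N)\ge d/6$.
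\end{proof}

\section*{4. Concluding remarks}

\noindent\textbf{4.1. Other invariant forms.} Let a semisimple group act on any manifold and preserve a closed form $\omega$ of any degree. The formulas for $\beta$ and $\Phi$ still apply. A smooth family of representations with equivariant maps $u_t$ is a section of $Y/\pi$, so the de Rham class of $u_t^*\omega$ is independent of $t$. For reductive symmetric spaces this is the main theorem of \cite{T}.

\medskip\noindent\textbf{4.2. The excluded geometries.} A manifold with one of the five geometries is finitely covered by a torus bundle over the circle or by the product of a surface and a circle. These cover themselves with arbitrarily large degree, so no lower bound for $c(N)$ can tend to infinity with $d$. The introduction of \cite{R} states Theorem 3 for all plumbings, and the three-torus shows that this is too general. The version above covers every graph manifold for which that statement holds.

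\medskip\noindent\textbf{4.3. Sources of the ideas.} The formula for $\beta$ is the Casimir argument from the proof of Whitehead's lemma, applied directly to differential forms. In this sense Section 2 is an explicit counterpart of the cohomological proof in \cite{R2}. For a symplectic form, $\beta$ is the classical moment map and $\Phi$ is a coupling form; moment maps for forms of higher degree are studied in \cite{CFRZ}. Enlarging $G$ to deal with an infinite centre comes from \cite{BG2,DLSW}. Bounding complexity by torsion is standard \cite{MP}, and so is the behaviour of fibre intersection numbers under coverings \cite{WW}. What Section 3 adds is the sign character that turns these numbers into torsion.

\end{document}
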